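# Strong Field Scattering of Two Black Holes: Which Gauges Converge?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective one body (EOB) models built from post-Minkowskian (PM) data predict scattering angles that depend strongly on the gauge. So far, gauges have been ranked by comparison with numerical relativity (NR) at a fixed PM order. We determine what happens as that order grows, working at fixed deflection and order by order in the post-Newtonian (PN) expansion. We obtain the radiation-reacted EOB potential in closed form through 3.5PN, to all orders in $G$. Its branch point forces SEOB-PM, $w_{\rm eob}$ and the other post-Schwarzschild models to diverge for deflections above $60^\circ$. The centrifugal-PM gauge diverges above $38.9^\circ$, already in the conservative sector. We then construct a gauge that coincides with SEOB-PM through 5PM and converges geometrically for every hyperbolic orbit, with or without aligned spins. Convergence is proved through 4.5PN, and at every higher PN order under a stated condition on the form of the equations of motion. Without spin, no one-to-one change of radial variable makes the potential converge faster.

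## I. Introduction

Black hole scattering offers a clean test of the analytical methods behind gravitational waveform models, because the deflection angle is gauge invariant and can be measured in NR. Perturbative knowledge of this angle has grown quickly. The nonspinning impulse is now complete at 5PM [1], and quadratic-in-spin terms are known at $\mathcal O(G^4)$ [2].

Strong-field applications require a resummation, which the EOB formalism supplies [3,4]. Two closed-form models are in common use, $w_{\rm eob}$ [5,6] and SEOB-PM [7]. Both absorb the radiation-reacted angle into a potential that is polynomial in the inverse radius, but they make different gauge choices.

This freedom was examined for the conservative dynamics in [8], and discussed in a Lagrange-multiplier formulation in [9]. The order-by-order uniqueness of one covariant gauge was shown in [10]. Reference [11] reported that higher PM orders do not improve the resummed angles uniformly. The most systematic study is by Clark and Pratten [12]. Comparing combinations of radial coordinate and EOB gauge with NR, they found SEOB-PM and $w_{\rm eob}$ to perform best, and observed that each coordinate favors a particular EOB gauge. They also proposed the centrifugal-PM gauge for spinning binaries.

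Comparisons at a fixed order cannot tell us whether a gauge approaches the correct angle as more orders become available. We answer this question for the PN coefficients of the angle. None of the gauges of [12] converges at large deflection, and we construct one that does. We also obtain the exact low-velocity ranking of the 4PM models.

Several tools are borrowed. Abel inversion of the angle goes back to Firsov, and was applied to binaries in [5,13]. The radiative angle is taken from [14,15]. Conformal mapping is a classical way to extend a power series [16]. The new ingredients are the closed-form potential, the location of its singularities at every PN order, and the consequences for the choice of gauge.

Section II sets up a description common to all the gauges. Section III treats nonspinning binaries and introduces the new gauge, and Section IV adds spin. The appendices contain the two longer derivations.

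We set $c=1$ and measure lengths in units of $GM$. The symmetric mass ratio is $\nu$, the effective energy is $\gamma$, and $\ell=L/(G\mu M)$ is the canonical angular momentum. We write $p=\sqrt{\gamma^2-1}$, $u=1/r$, $\delta=(m_1-m_2)/M$ and $\chi_\pm=(a_1\pm a_2)/(GM)$. Each power of spin counts as one PM order.

## II. Gravitational Scattering and the Effective One Body Formalism

### A. The expansion at fixed deflection

With $m_\gamma=2\gamma^2-1$, define

$$
\epsilon=\frac{p}{m_\gamma},\qquad s=\epsilon\ell,\qquad x=\frac{m_\gamma u}{p^2},\qquad e=\sqrt{1+s^2},\qquad z=\frac1e . \tag{1}
$$

The PN expansion of the relative scattering angle at fixed $s$ is

$$
\theta=\Theta_0+\sum_{k\ge2}\epsilon^k\,\Theta_k(s),\qquad \Theta_0=2\arcsin z . \tag{2}
$$

We call $\Theta_0$ the deflection. It belongs to a Kepler hyperbola of eccentricity $e$, with periastron at $x_p=1/(e-1)$. The term $\epsilon^k$ is of order $(k/2)$PN. Since $\Theta_0$ contains the whole 1PM angle, $\Theta_k=\mathcal O(s^{-2})$.

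Each $\Theta_k$ contains all orders in $G$, and its large-$s$ expansion gives the low-velocity expansion of the PM coefficients. It is a polynomial in the spins and in $\ln\epsilon$. We say that a sequence of $n$PM models *converges* at a given deflection if every coefficient in (2) tends to its true value as $n\to\infty$.

Introduce the cut planes

$$
D_1=\mathbb C\setminus[1,\infty),\qquad D_2=D_1\setminus(-\infty,-1],
$$

and set $\kappa=1$ without spin and $\kappa=2$ with aligned spins. Appendix A shows that

$$
\Theta_k/\sqrt{1-z^2}\quad\text{is holomorphic in } z\in D_\kappa . \tag{3}
$$

The proof uses only a condition (H) on the form of the equations of motion. It is satisfied through 4.5PN, including tails and recoil, and is an assumption beyond that order. The divergence results below involve no order higher than 3.5PN.

### B. Effective one body gauges

In the variables (1), each mass-shell condition considered in [12] takes the form

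$$
\frac{p_r^2}{p^2}=1+2x-s^2x^2+\mathcal W,\qquad
\mathcal W=\sum_{j=0}^2(sx)^j\,d^{(j)}(x)+U . \tag{4}
$$

The deformation functions $d^{(j)}=\sum_{k\geq2}\epsilon^kd^{(j)}_k(x)$ are $\mathcal O(x^2)$. They have the following roles.

- The function $d^{(0)}$ equals $-Q/p^2$ in the post-Schwarzschild (PS) gauge, $-\Delta A/p^2$ in the PS\* gauge, and $\sum_{i\ge2}w_iu^i/p^2$ in $w_{\rm eob}$.
- The function $d^{(1)}$ carries the gyrogravitomagnetic terms, which are odd in spin.
- The function $d^{(2)}$ is the deformation of the centrifugal radius. Only centrifugal-PM uses it, for the even spin-dependent terms.

Thus each spin monomial is assigned to exactly one $j$.

The remainder $U$ is fixed by the gauge. At each order in $\epsilon$ it is a polynomial in $x$, $sx$ and the $d^{(j)}$. Each of its terms carries a factor $\epsilon^2$ or at least two deformation functions. It is $\mathcal O(x^2)$ at fixed $s$ and does not alter the 1PM angle. Without spin, $p_r^2$ is linear in $s^2$.

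Matching the angle through $\ell^{-n}$ fixes the Taylor coefficients of $d^{(j)}$ through $x^n$. We call a gauge *conventional* if it has the form (4) and its $n$PM model uses the Taylor polynomials $T_nd^{(j)}$. All the models of [12] are conventional. The expanded Schwarzschild model also truncates $U$, but for large $n$ this has no effect at a given PN order.

### C. From the potential to the angle and back

Put $\eta=x/(1+x)$ and $X=\eta^{-2}-e^2$, so that $p_r^2/p^2=x^2X+\mathcal W$. We expand the radial action in $\mathcal W$ using the finite-part prescription of [17]. Writing $X^{1/2-i}$ as a derivative of $X^{-1/2}$, and integrating by parts with $\partial_X=-\tfrac12\eta^3\partial_\eta$, gives

$$
\theta-\Theta_0=-\partial_s\sum_{i\ge1}\frac1{i!}\int_0^\infty\frac{d\xi}{\eta}
\Big(\frac{\eta^3}{2}\partial_\eta\Big)^{i-1}\big[\eta\,x^{1-2i}\,\mathcal W^i\big]\Big|_{\eta=z/\cosh\xi}. \tag{5}
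$$

The $\eta$ derivatives are taken at fixed $s$. Only the interval $0\le x\le x_p$ enters.

The linear response to a potential $W(x)$ is $\mathcal R[W]=-\partial_sI[W]$, where

$$
I[W]=\int_0^\infty\frac{W}{x}\,d\xi,\qquad
\mathcal R[W]=\frac se\int_0^\infty\Big(x\frac{dW}{dx}-W\Big)\cosh\xi\,d\xi, \tag{6}
$$

and $x=1/(e\cosh\xi-1)$. We abbreviate $I_n=I[x^n]$ and $R_n=\mathcal R[x^n]$. Laplace's method gives $R_n\asymp n^{1/2}(e-1)^{-n}$ at large $n$.

Regarding $I$ as a function of $z$, the inverse of (6) is

$$
\frac Wx=\frac2\pi\,\eta\,\partial_\eta\int_0^{\pi/2}I(\eta\sin\phi)\,d\phi . \tag{7}
$$

This is checked on $W/x=\eta^k$ using $k\int_0^{\pi/2}\sin^k\phi\,d\phi\int_0^{\pi/2}\sin^{k-1}\phi\,d\phi=\pi/2$.

### D. Analyticity of the deformation functions

The map $x\mapsto\eta$ sends $\Omega_\kappa=\mathbb C\setminus(-\infty,-1/\kappa]$ onto $D_\kappa$. We now show that

$$
\text{every } d^{(j)}_k \text{ is holomorphic on } \Omega_\kappa . \tag{8}
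$$

Assume this below order $k$. The coefficient of $\epsilon^k$ in the sum in (5) is $\sum_js^jI[x^jd_k^{(j)}]$ plus terms built from lower orders.

Those terms are powers of $s$ multiplying integrals of functions that are holomorphic in $\eta\in D_\kappa$ and $\mathcal O(\eta)$. Since $D_\kappa$ is star-shaped about the origin, the integrals are holomorphic in $z$. The factor $s=\sqrt{1-z^2}/z$ is holomorphic on $D_2\setminus\{0\}$, and without spin only the rational function $s^2$ occurs. The terms have no pole at $z=0$, because they contribute $\mathcal O(s^{-2})$ to the angle.

For the true angle, (3) shows that

$$
\int_s^\infty\Theta_k\,ds'=\int_0^z\frac{\Theta_k\,dz'}{z'^2\sqrt{1-z'^2}}
$$

is also holomorphic on $D_\kappa$. We subtract and discard an irrelevant constant. For each spin monomial, the matching condition then reads $s^jI[x^jd^{(j)}_k]=J(z)$, with $J$ holomorphic on $D_\kappa$ and $\mathcal O(z)$.

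Division by $s^j$ preserves holomorphy, since $j>0$ occurs only for $\kappa=2$. The inversion (7) preserves it as well. It yields $d^{(j)}_k=\mathcal O(x^2)$, which completes the induction.

If powers of $\ln\ell$ appear at high orders, the same steps give polynomials in $\ln x$ with holomorphic coefficients. Everything below then applies to each coefficient.

## III. The Nonspinning Sector

### A. The radiation-reacted potential

We begin with the isotropic gauge of $w_{\rm eob}$, in which $U=0$, and denote its deformation function by $\bar d$. Through 3PN, the conservative part $\bar d_{\rm cons}$ is a polynomial of degree four [4]. Appendix B inverts the radiative angle of [14,15] and finds

$$
\bar d=\bar d_{\rm cons}+\nu\epsilon^5\Big(\frac85x^3+\frac{68}9x^4\Big)
+\nu\epsilon^7\Big(C_3x^3+C_4x^4+C_5x^5+\frac{48}5N(x)\Big)+\mathcal O(\epsilon^8\ln\epsilon), \tag{9}
$$

where

$$
C_3=\frac{88}{35}-\frac{8\nu}5,\qquad C_4=-\frac{133}{30}-\frac{146\nu}9,\qquad C_5=-\frac{1479}{50}-\frac{322\nu}{15}.
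$$

Leading-order radiation reaction is therefore captured exactly, at every deflection, by a 4PM potential.

The first nonpolynomial term is $N$. With $V=\sqrt{1+2x}$ and $Y=x^2/V^2$, it is

$$
\begin{aligned}
N={}&x(1+x)Y^2\Big(\frac{75}8Y+\frac{21}4\Big)\frac{\Lambda}{V}
+x(1+Y)\Big(\frac{75}8Y^2-Y+\frac32\Big)\ln(1+x)\\
&-x(1+x)\Big(\frac{25}8Y^2+\frac{1+5x}{12}Y+\frac32x-\frac{10}3x^2\Big),\\
\Lambda={}&\int_{-1/2}^x\frac{\ln(1+x')}{x'\sqrt{1+2x'}}\,dx' .
\end{aligned} \tag{10}
$$

The apparent pole at $x=-1/2$ is absent by (8). The expansion $N=\sum_n N_nx^n$ begins with $N_3=1$, $N_4=4$ and

$$
\begin{gathered}
N_5=\frac{21\pi^2}{32}-\frac92,\qquad N_6=\frac{382}{15}-\frac{21\pi^2}8,\qquad N_7=\frac{75\pi^2}8-\frac{277}3,\\
N_8=\frac{31078}{105}-30\pi^2,\qquad N_9=\frac{22785\pi^2}{256}-\frac{26351}{30}.
\end{gathered} \tag{11}
$$

On the cut, write $x=-1/t$ with $t=1-\sin\varphi$ and $0<\varphi<\pi/2$. There $Y=-\sec^2\varphi$, and on the upper side ${\rm Im}(x\Lambda/V)=\pi\varphi\sec\varphi$. The density $\varsigma(t)=\pi^{-1}{\rm Im}\,N$ is thus

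$$
t\,\varsigma=\tan^2\!\varphi\Big(\frac{75}8\sec^4\!\varphi+\sec^2\!\varphi+\frac32\Big)
+\varphi\tan\varphi\,\sec^4\!\varphi\Big(\frac{75}8\sec^2\!\varphi-\frac{21}4\Big)>0 . \tag{12}
$$

Since $N=\mathcal O(|x|^{9/2})$ at infinity, Cauchy's formula gives, for $n\ge4$,

$$
N-T_nN=(-1)^nx^{n+1}\int_0^1\frac{t^n\varsigma(t)}{1+tx}\,dt . \tag{13}
$$

Near $t=1$ we have $\varsigma\simeq16(1-t)^2$. This corresponds to a term $16(1+x)^2\ln(1+x)$ in $N$, and implies $N_n\simeq32(-1)^{n+1}/n^3$.

Continuation to other sheets only adds to $\ln(1+x)$ and $\Lambda/V$ terms that are regular at $x=-1$. Hence every branch of $N$ is singular there.

### B. Post-Schwarzschild gauges

#### 1. Behavior at high order

In any conventional gauge we can write $p_r^2/p^2=c_0-s^2x^2c_2$, with $c_2=1+\mathcal O(\epsilon^2)$ and $c_2=1$ at $x=0$. The substitution

$$
\bar x=x\exp\int_0^x(\sqrt{c_2}-1)\,\frac{dx'}{x'}
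$$

preserves the radial action and brings the mass shell to isotropic form. Consequently $\bar d_k-d_k$ is built from lower-order deformation functions by operations that map polynomials to polynomials.

By induction and (9), $d_k$ is a polynomial for $k\le6$, and $d_7$ equals $\frac{48}5\nu N$ plus a polynomial. For the gauges of [12], these polynomials have degree at most five. Once $n$ reaches that degree, all the $n$PM models share the error

$$
\theta-\theta^{[n]}=\frac{48}5\nu\epsilon^7\,\mathcal R[N-T_nN]+\mathcal O(\epsilon^8\ln\epsilon). \tag{14}
$$

Insert (13) into (6). Relative to the response to $x^{n+1}$, the integrand acquires the factor $[n+(n-1)tx]/[n(1+tx)^2]$. For $0\le x\le x_p$ this factor lies between $(n-1)/[n(1+x_p)]$ and $1$. Therefore

$$
\frac{n-1}n\,\frac{e-1}e\,|N_{n+1}|R_{n+1}\le(-1)^n\,\mathcal R[N-T_nN]\le|N_{n+1}|R_{n+1}. \tag{15}
$$

The error alternates in sign, and its size is of order $n^{-5/2}(e-1)^{-n}$. **For $\nu>0$, every conventional gauge diverges when $e<2$, that is, for deflections above $60^\circ$.**

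The threshold is sharp. For $e>2$ we have $x_p<1$, so (5) and (8) give convergence at every PN order.

Two consequences follow. First, the gauges agree with one another on the error (14), so their spread is not a reliable error estimate. Second, the disc $|1/s|<1$ maps into $D_1$, so by (3) the unresummed PM series converges up to $90^\circ$. Between $60^\circ$ and $90^\circ$, conventional EOB resummation turns a convergent series into a divergent one.

#### 2. Differences between the 4PM models

At 4PM, the gauges differ already at order $\epsilon^7$. In isotropic form, the term $\frac{68}9\nu\epsilon^5x^4$ of (9) is multiplied by $1+\lambda\bar u+\dots$, where $\bar u$ is the inverse isotropic radius.

For the resummed models, $\lambda$ has three sources. The conformal factor $\bar B=1+2\bar u+\dots$ contributes $2$. The PS\* gauge contributes $4$, through the factor $1/A^2$ that multiplies $\Delta A$. Schwarzschild coordinates contribute $-4$, through $u^4=\bar u^4(1-4\bar u+\dots)$. This gives:

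| Model | PS, Schwarzschild | $w_{\rm eob}$ | PS, isotropic | PS\*, Schwarzschild (SEOB-PM) | PS\*, isotropic |
|---|---|---|---|---|---|
| $\lambda$ | $-2$ | $0$ | $2$ | $2$ | $6$ |

The two pairings singled out in [12] have the same $\lambda$, because the last two contributions cancel at 4PM. Comparison with (9) yields

$$
\theta^{[4]}-\theta=\frac{68}9\nu\epsilon^7(\lambda-\lambda_*)R_5+\mathcal O(\epsilon^8\ln\epsilon),\qquad
\lambda_*=\frac9{68}\Big(C_5+\frac{48}5\frac{\mathcal R[N-T_4N]}{R_5}\Big). \tag{16}
$$

By (15), the last ratio lies between $0$ and $N_5$. Hence $-4.7<\lambda_*<-1.4$ for every deflection and mass ratio.

At sufficiently low velocity, the table therefore lists the models from most to least accurate. PS in Schwarzschild coordinates comes first, although it performs poorly at the NR energies of [12]. The empirical ranking found there does not extend to slow encounters.

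### C. A convergent gauge

The obstruction lies at negative $x$, away from the orbit, and a change of radial coordinate removes it. With $u_*=p^2/(\kappa m_\gamma)$, define $\rho$ and $\zeta$ by

$$
r=\rho\Big(1-\frac1{4u_*\rho}\Big)^2,\qquad
\zeta=\frac1{4u_*\rho}=\frac{\sqrt{1+\kappa x}-1}{\sqrt{1+\kappa x}+1}. \tag{17}
$$

This is the relation between Schwarzschild and isotropic radii, with a negative, energy-dependent mass. It maps $\Omega_\kappa$ onto the unit disc $|\zeta|<1$.

We keep the SEOB-PM mass shell and its coefficients $\alpha_i(\gamma,\nu)$, and replace the deformation of the $A$-potential by

$$
\Delta A^{[n]}=\sum_{i=2}^5\alpha_iu^i+u^5\sum_{i=1}^{n-5}\hat\alpha_i\,\zeta^i,\qquad
\hat\alpha_i=\sum_{j=1}^i\binom{i+j-1}{2j-1}(4u_*)^j\,\alpha_{5+j}. \tag{18}
$$

Because $u=4u_*\zeta/(1-\zeta)^2$, Eq. (18) has the same Taylor coefficients as SEOB-PM through $u^n$. It therefore reproduces the $n$PM angle and has the exact test-mass limit. It is also better behaved at low velocity: (9) implies $\alpha_n\propto p^{9-2n}$ for $n\ge6$, whereas every $\hat\alpha_i$ is $\mathcal O(1/p)$.

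To prove convergence, note that by (8) the function $(d_k-T_5d_k)/x^5$ is holomorphic for $|\zeta|<1$. Equation (18) retains the partial sums of its Taylor series in $\zeta$.

Fix $q$ with $\zeta(x_p)<q<1$. On a complex neighborhood of $[0,x_p]$, the remainders are $\mathcal O(q^n)$. By Cauchy's estimates, so are their derivatives.

Each coefficient in (5) is an integral over this interval of a polynomial in finitely many $d_k$ and their derivatives. The factor $x^5$ controls the large-$\xi$ end of the integral. For $\kappa=1$ we conclude that

$$
\Theta_k^{[n]}-\Theta_k=\mathcal O(q^n)\qquad\text{for every } q>\big(\sqrt e-\sqrt{e-1}\big)^2 . \tag{19}
$$

**The gauge (18) converges geometrically for every $e>1$.** The same construction applies to any other conventional gauge.

No other radial variable does better. Let $x=\Psi(\tilde\zeta)$, with $\Psi(0)=0$, be holomorphic and one-to-one on a disc where the re-expanded series for $d_7$ converges. Scale this disc to unit radius.

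Every branch of $N$ is singular at $-1$, so $\Psi$ omits that value. Koebe's one-quarter theorem gives $|\Psi'(0)|\le4$, and the growth theorem then gives $|\Psi|\le4|\tilde\zeta|/(1-|\tilde\zeta|)^2$ [18]. At periastron this means $|\tilde\zeta|\ge\zeta(x_p)$. The geometric rate of convergence of the potential is therefore optimal for (17).

### D. Comparison between the gauges

As an illustration, take $x=3$, the periastron of an orbit with $\Theta_0\simeq97^\circ$. Equation (10) gives $(N-T_4N)/x^5=1.3515$. The $n$PM approximations follow directly from (11):

| $n$ | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|
| Conventional gauges | 1.9769 | 0.6538 | 2.4017 | −0.4922 | 4.9087 |
| Gauge (18) | 1.9769 | 1.3889 | 1.3421 | 1.3524 | 1.3515 |

The deterioration of the conventional gauges begins at low order. It also occurs in a region of practical interest. At the lowest NR energy of [6], $\gamma\simeq1.0916$, the condition $e<2$ reads $\ell<5.47$. This includes twelve of the seventeen nonspinning scattering runs, although the PN expansion is only indicative there.

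The closed form can be used before any 6PM data exist. In any of the 5PM models, make the replacement

$$
d\;\longrightarrow\;d+\frac{48}5\nu\epsilon^7(N-T_5N). \tag{20}
$$

This preserves the 5PM angle and the test-mass limit, and cancels the error (14). The resulting model is exact through 3.5PN at every deflection, which no conventional model achieves at any finite PM order.

## IV. Incorporating Spin

### A. Spinning EOB-PM models

The spin-independent part of each spinning model in [12] is a conventional nonspinning model. SEOB-PM, spinning $w_{\rm eob}$ and the two centrifugal variants therefore all diverge above $60^\circ$. The centrifugal-PM gauge fails earlier.

### B. Centrifugal radius

This gauge replaces the centrifugal radius $r_c^2$ of [19] by $r_c^2+r^2d^{(2)}$ throughout, with the Kerr $B$-potential held fixed. At leading order, this adds $s^2x^2d^{(2)}$ to (4).

The Kerr background with spin $\chi_+$ already contains the leading spin-spin interaction. The first correction is of order $\epsilon^6$. According to the aligned-spin Hamiltonian of [20], it changes $p_r^2$ by $-A_4u^4-B_3u^3p_r^2$, where

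$$
\begin{aligned}
A_4&=\tfrac98\chi_+^2-\tfrac54\delta\chi_+\chi_-+\big(\tfrac\nu2+\tfrac18\big)\chi_-^2,\\
B_3&=\big(3\nu+\tfrac{45}{16}\big)\chi_+^2-\tfrac{21}8\delta\chi_+\chi_-+\big(\tfrac{3\nu}4-\tfrac3{16}\big)\chi_-^2 .
\end{aligned} \tag{21}
$$

Let a prime denote $d/d(1/x)$. For any $K(x)=\mathcal O(x^2)$, the time derivative of $Kp_r$ integrates to zero along the Kepler orbit. This gives the identity

$$
I\big[V(VK)'\big]=s^2I\big[x(xK)'\big]. \tag{22}
$$

The choice $K=x^2$ shows that $x^3(1+2x-s^2x^2)$ has the same response as $(x^3+x^4)/3$. The correction (21) is thus equivalent to the potential $\epsilon^6W$, with

$$
W=-\tfrac13B_3x^3-\big(A_4+\tfrac13B_3\big)x^4 .
$$

SEOB-PM captures this exactly at 4PM. Centrifugal-PM must instead solve $s^2I[x^2d^{(2)}_6]=I[W]$. By (22), the solution is $d^{(2)}_6=(xK)'/x$, where

$$
K=-\frac1V\int_0^x\frac{W\,dx}{x^2V}=\text{quadratic polynomial}-\frac{2A_4-B_3}{15V}.
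$$

It follows that

$$
\begin{gathered}
d_6^{(2)}=\text{cubic polynomial}+\frac{\Xi}{15}\,\frac{x(1+x)}{(1+2x)^{3/2}},\\
\Xi=2A_4-B_3=-\Big(\frac9{16}+3\nu\Big)\chi_+^2+\frac\delta8\chi_+\chi_-+\Big(\frac7{16}+\frac\nu4\Big)\chi_-^2 .
\end{gathered} \tag{23}
$$

The constant $\Xi$ vanishes for a Kerr geodesic, as it must. For equal masses and equal spins it is $-21\chi_+^2/16$.

When $\Xi\ne0$, the Taylor coefficients of (23) grow like $2^nn^{1/2}$. The $n$th coefficient enters $\Theta_6$ multiplied by $s^2R_{n+2}-2sI_{n+2}$. Equation (6) gives $R_n\ge(n-1)sI_n/e^2$, so the first term dominates at large $n$. Successive PM corrections thus scale as $n\,[2/(e-1)]^n$.

**The centrifugal-PM gauge diverges for $e<3$, that is, for deflections above $38.9^\circ$.** This happens in the local conservative dynamics at 3PN. The agreement with NR reported in [12] is therefore not evidence that the gauge converges.

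### C. A convergent spinning gauge

We apply (18), with $\kappa=2$, to each of the deformation functions $d^{(j)}$. The proof of (19) is unchanged, and now $\zeta(x_p)=e-\sqrt{e^2-1}$. Hence

$$
\Theta_k^{[n]}-\Theta_k=\mathcal O(q^n)\qquad\text{for every } q>\tan(\Theta_0/4). \tag{24}
$$

This holds for all mass ratios, all aligned spins and all deflections below $180^\circ$. It applies on each of the four spinning backgrounds, and it leaves their Kerr limit unchanged.

For centrifugal-PM, both branches of (23) are singular at $x=-1/2$, so the Koebe argument shows that this rate is optimal for the potential. We do not claim optimality for the other spinning backgrounds.

## V. Conclusions

We have replaced a ranking of EOB-PM gauges at fixed order by a determination of where, and how fast, they converge:

| Gauge | Geometric rate per PM order | Converges for |
|---|---|---|
| Conventional, nonspinning | $1/(e-1)$ | $\Theta_0<60^\circ$ |
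| Centrifugal-PM | $2/(e-1)$ | $\Theta_0<38.9^\circ$ |
| Eq. (18), nonspinning | $(\sqrt e-\sqrt{e-1})^2$ | all deflections |
| Eq. (18), aligned spins | $\tan(\Theta_0/4)$ | all deflections |

The gauges preferred in [12] share the divergence of the others, and further PM orders cannot cure it. The coordinate (17) does cure it, using only the PM data themselves. It first differs from SEOB-PM at 6PM, while the completion (20) can be applied to the present 5PM models.

These results have definite limits. They concern each PN coefficient, and beyond 4.5PN the convergence statements rely on condition (H). They do not establish convergence of the sum over PN orders, and they do not describe the threshold of capture. We have made no new comparison with NR, so we do not claim better agreement at the simulated energies. Finally, the $60^\circ$ threshold was derived for radiation-reacted potentials, and need not apply to models that integrate an explicit radiation-reaction force.

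Natural next steps are to test (20) against NR and to insert the known large-eccentricity expansions of the tail terms into (18).

## Appendix A: Analyticity of the Scattering Angle

Let $\mathbf X$ be the separation of the bodies and $R=|\mathbf X|$. Call an expression *admissible* if it is built from $\mathbf X$, $1/R$, $\ln R$, $GM$ and the constant spin vectors by sums, products, contractions, time derivatives and the hereditary integrals

$$
\mathcal H_jf(t)=\int_0^\infty f(t-\tau)\ln^j\tau\,d\tau .
$$

Assign degrees $1$, $-1$ and $0$ to $\mathbf X$, $1/R$ and $\ln R$. A time derivative lowers the degree by one. The operator $\mathcal H_j$ may act only on expressions of degree at most $-2$, and its result has degree $0$. The condition used in the text is the following.

> **(H)** Each PN correction to $\ddot{\mathbf X}$, and to the flux of linear momentum, is a finite sum of admissible terms of degree at most $-2$. Local terms of degree $-2$ contain no spins.

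The known equations of motion through 4.5PN have this form [21]. Local terms fall off at least as $R^{-2}$, and local spin terms at least as $R^{-3}$. The tail force involves $X^j\partial_t^4\mathcal H_1\dddot Q_{ij}$, where the order-reduced derivative $\dddot Q_{ij}$ of the quadrupole has degree $-2$. The recoil terms involve $\mathcal H_0$ of the momentum flux.

**The Kepler orbit.** Choose units in which the incoming speed is one and $b^2+(GM)^2=1$. For now write $GM=z$ and $b=\beta=\sqrt{1-z^2}$. In components along and across the incoming velocity,

$$
t=\sinh\xi-z\xi,\qquad R_0=\cosh\xi-z,\qquad
\mathbf X_0=\big(\sinh\xi+z-z^2\exp\xi,\ \beta(1-z\exp\xi)\big).
$$

We keep $\xi$ real and continue in $z\in D_\kappa$.

Say that a function has *type* $(a_-,a_+)$ if it is holomorphic in $z$, and it and all its $\xi$ derivatives are $\mathcal O(\exp[(a_\pm+\varepsilon)|\xi|])$ as $\xi\to\pm\infty$. This must hold for every $\varepsilon>0$, locally uniformly in $z$.

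For $z$ in a compact subset of $D_1$ and $0\le\omega\le1$, the number $1-z\omega$ stays away from $(-\infty,0]$. Hence $1/R_0$ has type $(-1,-1)$ and $\ln R_0$ has type $(0,0)$. The derivative $d/dt=R_0^{-1}\partial_\xi$ lowers both entries by one.

**Hereditary integrals.** For $\xi'=\xi-\sigma$ with $\sigma>0$,

$$
t-t'=2\sinh\frac\sigma2\,\cosh\Big(\xi-\frac\sigma2\Big)\,(1-z\omega),\qquad
\omega=\frac{\sigma}{2\sinh\frac\sigma2\cosh(\xi-\frac\sigma2)}\in(0,1].
$$

Thus $\ln(t-t')$ is holomorphic in $z$ and is $\mathcal O(1+|\ln\sigma|+\sigma+|\xi|)$. Its $\xi$ derivatives at fixed $\sigma$ are bounded. Integrating with the measure $R_0(\xi-\sigma)\,d\sigma$ shows that $\mathcal H_j$ maps type $(-2,-2)$ to type $(-1,0)$.

**The perturbed orbit.** Let $\mathbf X_k$ be the coefficient of $c^{-k}$ at fixed incoming data. We show by induction that $\mathbf X_k$ has type $(0,1)$ for $k\geq1$. It obeys

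$$
\ddot{\mathbf X}_k=\mathsf M\,\mathbf X_k+\mathbf F_k,
$$

where the Kepler tidal matrix $\mathsf M$ has type $(-3,-3)$ and $\mathbf F_k$ is built from lower orders. By (H), $\mathbf F_k$ has type $(-2,-2)$.

The transverse component of $\mathbf F_k$ has the better type $(-3,-2)$. Indeed, a hereditary factor gains one power in the past, and local spin terms have degree at most $-3$. Every other term is a scalar times $\mathbf X$ or one of its time derivatives, and $X^\perp$ has type $(0,1)$.

Define $\mathbf h$ by $\dot{\mathbf h}=\mathcal H_0\mathbf F_k$, with $h^\parallel=0$ at $\xi=0$ and $h^\perp\to0$ in the past. Then $\mathbf h$ has type $(0,1)$, and $\mathbf g=\mathbf X_k-\mathbf h$ solves

$$
\mathbf g(\xi)=\int_{-\infty}^\xi(t-t')\,\mathsf M\,(\mathbf h+\mathbf g)\,R_0\,d\xi' .
$$

With $w(\xi)=1+\exp\xi$, we have $|t-t'|\le Cw(\xi)w(-\xi')$. The Volterra equation for $\mathbf g/w$ therefore has a kernel bounded by $C\exp(-|\xi'|)$. Its Neumann series converges locally uniformly in $z$, so $\mathbf g$ is holomorphic and $\mathcal O(w)$.

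Substituting back shows that $\mathbf g$ has type $(-1,1)$. This completes the induction. It also shows that the incoming velocity and impact parameter are unchanged.

**The angle.** Since $\ddot{\mathbf X}_k$ has type $(-2,-2)$, the outgoing velocity $\mathbf v^+$ has holomorphic PN coefficients. So does the recoil.

The Newtonian value $\mathbf v_0^+=(1-2z^2,-2z\beta)$ is a unit vector. Hence the PN coefficients of $\arctan(\mathbf v_0^+\times\mathbf v^+/\mathbf v_0^+\cdot\mathbf v^+)$ are polynomials in holomorphic quantities. Passing from $\mathbf v^+$ to the relative momentum adds only polynomial terms in $\mathbf v^+$ and the recoil.

With spins, the argument applies on $D_2$, where $\beta$ is holomorphic. Without spins, the equations for $X^\parallel$ and $X^\perp/\beta$ contain only $\beta^2$. The argument then applies to these variables on $D_1$, and the cross product supplies one overall factor of $\beta$.

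Finally, $b/GM=s[1+\mathcal O(\epsilon^2)]+\mathcal O(\epsilon^3\chi_\pm)$. Re-expanding at fixed $s$ applies the operator $s\partial_s=-z(1-z^2)\partial_z$ and, with spins, $\partial_s=-z^2\beta\,\partial_z$. These operations preserve (3), and produce terms of that form when they act on $\Theta_0$. This proves (3).

## Appendix B: The Potential at 3.5PN

**Input.** Through 3.5PN, the radiative part of the angle is $\theta_{\rm rr}=\nu(\bar a_r^{-5/2}f_0+\bar a_r^{-7/2}f_2)$ [14,15]. With $\Phi=\arccos(-1/e_r)$,

$$
f_0=\frac{2(121e_r^2+304)}{15(e_r^2-1)^3}\Phi+\frac{2(72e_r^4+1069e_r^2+134)}{45e_r^2(e_r^2-1)^{5/2}},
$$

$$
\begin{aligned}
f_2={}&\frac{48(7e_r^2+8)}{5(e_r^2-1)^{7/2}}\Phi^2
+\frac{(1316\nu+2783)e_r^4-(36400\nu+90420)e_r^2-51296\nu-58376}{420(e_r^2-1)^4}\Phi\\
&+\frac{(10080\nu+51840)e_r^6-(175420\nu+1396049)e_r^4-(1049720\nu+1003562)e_r^2-80640\nu+157576}{6300\,e_r^2(e_r^2-1)^{7/2}} .
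\end{aligned}
$$

Put $\sigma^2=s^2-6\epsilon^2$. To 1PN accuracy, the harmonic orbital elements are

$$
\bar a_r^{-1}=\epsilon^2(1+2\epsilon^2),\qquad e_r^2=(1+\sigma^2)(1+\nu\epsilon^2).
$$

The 1PN isotropic mass shell is $p_r^2/p^2=1+2x-\sigma^2x^2$. On this background, a potential $W$ changes the angle by $(s/\sigma)\mathcal R[W](\sigma)$. We must therefore invert

$$
\frac\sigma s\,\theta_{\rm rr}=\nu\epsilon^5f_0+\nu\epsilon^7\Big[f_2+\Big(5-\frac3{\sigma^2}\Big)f_0+\nu(1+\sigma^2)\frac{\partial f_0}{\partial\sigma^2}\Big], \tag{B1}
$$

where $e_r^2=1+\sigma^2$ on the right-hand side.

**Polynomial part.** The elementary integrals (6) are

$$
I_2=\frac\Phi\sigma,\quad I_3=\frac{\Phi+\sigma}{\sigma^3},\quad
I_4=\frac{(3+\sigma^2)\Phi+3\sigma}{2\sigma^5},\quad
I_5=\frac{(5+3\sigma^2)\Phi+5\sigma+\frac43\sigma^3}{2\sigma^7}.
$$

We have $R_n=-\partial_\sigma I_n$ and $\partial_\sigma\Phi=-1/(1+\sigma^2)$. Direct substitution gives $f_0=\frac85R_3+\frac{68}9R_4$.

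The square bracket in (B1) equals

$$
\frac{48}5\frac{15+7\sigma^2}{\sigma^7}\Phi^2+\frac2{15}\Big[\frac{P_1}{\sigma^8}\Phi+\frac{P_0}{\sigma^7(1+\sigma^2)}\Big],
$$

with

$$
\begin{aligned}
P_1&=-\tfrac{31059}8+\tfrac{987}4\sigma^2+\tfrac{36663}{56}\sigma^4-\nu\big(\tfrac{5635}2+2120\sigma^2+\tfrac{437}2\sigma^4\big),\\
P_0&=-\tfrac{31059}8-\tfrac{6843}2\sigma^2+\tfrac{132397}{280}\sigma^4+\tfrac{1272}7\sigma^6-\nu\big(\tfrac{5635}2+\tfrac{11995}3\sigma^2+\tfrac{7537}6\sigma^4+24\sigma^6\big).
\end{aligned}
$$

This is identically $C_3R_3+C_4R_4+C_5R_5+\frac{48}5f$, where

$$
f=\sigma^{-7}(\Phi+\sigma)\big[(15+7\sigma^2)\Phi+(15+2\sigma^2)\sigma\big].
$$

The three coefficients of $P_1$ determine the $C_i$, and the four coefficients of $P_0$ then agree. It remains to solve $\mathcal R[N]=f$.

**Nonpolynomial part.** Put $y=x/V$, so that $Y=y^2$. A change of variable in (7) gives

$$
N=2(1+x)F[f],\qquad F[f]=\frac1\pi\int_{1/y}^\infty\frac{f(\sigma)\,d\sigma}{\sqrt{\sigma^2-y^{-2}}} .
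$$

Define

$$
a_k=F[\sigma^{-k}\Phi],\qquad b_k=F\Big[\frac{\sigma^{-k}\Phi}{1+\sigma^2}\Big],\qquad q_k=F[\sigma^{-k}\Phi^2],
$$

and note that $b_k=a_k-b_{k-2}$. The transforms of $\sigma^{-1}$, $\sigma^{-3}$, $\sigma^{-5}$ and $\sigma/(1+\sigma^2)$ are $y/2$, $y^3/4$, $3y^5/16$ and $x/[2(1+x)]$. Combining these with $F[R_n]=x^n/[2(1+x)]$ for $n=2,3,4$ gives

$$
a_2=\frac{x-y}2,\qquad a_4=\frac{x^2-x+y}6-\frac{y^3}4,\qquad
a_6=\frac{x^3}{15}-\frac{x^2-x+y}{10}+\frac{y^3}{12}-\frac{3y^5}{16}.
$$

Next, $I[x\ln(1+x)]=\Phi^2/2-\pi^2/8$, as follows by differentiating with respect to $e$ and using $I_2$. Hence

$$
b_0=\frac{x\ln(1+x)}{2(1+x)} .
$$

The quantity $q_1/y=\pi^{-1}\int_0^{\pi/2}\Phi^2\,d\phi$, evaluated at $\sigma=1/(y\sin\phi)$, has derivative $-2b_0$ with respect to $1/y$. It equals $\pi^2/8$ at $x=0$. Integrating,

$$
\frac{q_1}y=\frac{\pi^2}8+\sum_{k\ \rm odd}\frac{2\tau^k+\tau^{2k}}{k^2},\qquad \tau=\frac{V-1}{V+1}.
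$$

This vanishes at $V=0$ and has $x$ derivative $\ln(1+x)/(xV)$. It is therefore the function $\Lambda$ of (10).

Finally, integrating the $\sigma$ derivative of $\sigma^{-k-1}\Phi^2\sqrt{\sigma^2-y^{-2}}$ yields the recursion

$$
(k+1)\,q_{k+2}=kY\,q_k+2\,(Y\,b_{k-1}-b_{k+1}).
$$

We insert these results into

$$
F[f]=15q_7+7q_5+30a_6+9a_4+\tfrac{45}{16}y^5+\tfrac12y^3 .
$$

The terms odd in $y$ that do not contain $\Lambda$ cancel, leaving

$$
\begin{aligned}
F[f]={}&\Big(\frac{75}{16}Y^3+\frac{21}8Y^2\Big)y\Lambda+(1+Y)\Big(\frac{75}8Y^2-Y+\frac32\Big)b_0\\
&-\frac{25}{16}xY^2-\frac{x(1+5x)}{24}Y-\frac34x^2+\frac53x^3 .
\end{aligned}
$$

Multiplication by $2(1+x)$ gives (10).
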